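# The sharp memory threshold for strong solutions of path-dependent Bessel equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Bessel process of dimension $\delta\in(0,1)$ perturbed by a drift that is Lipschitz in the present value and in the $L^p$ norm of the past. We prove that strong existence and pathwise uniqueness hold for all bounded drifts of this kind if and only if $p\le (3-\delta)/(1-\delta)$. The positive result includes the critical exponent and allows linear growth and an additional measurable drift $b(t,X_t)$. Above the critical exponent we construct a bounded continuous drift, Lipschitz in the supremum norm, with a unique weak solution and no strong solution. We also find the sharp threshold for memory terms that are singular at the origin. The positive result contains the well-posedness theorem of Ohashi, Russo and Teixeira.

## 1. Introduction

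Fix $T>0$, $\delta\in[0,1]$ and $x_0\ge0$, and let $C_+=C([0,T];[0,\infty))$. Write $\|\cdot\|_{p,t}$ for the norm of $L^p(0,t)$. A *drift* is a Borel map $\Gamma:[0,T]\times C_+\to\mathbb R$ such that $\Gamma(t,\eta)$ depends only on $\eta|_{[0,t]}$. It has *linear growth* if $|\Gamma(t,\eta)|\le K(1+\|\eta\|_{\infty,t})$.

The path-dependent Bessel equation of Ohashi, Russo and Teixeira [ORT] is, formally,
$$dX_t=dW_t+\frac{\delta-1}{2X_t}\,dt+\Gamma(t,X)\,dt,\qquad X\ge0 .$$
A *solution* consists of a Brownian motion $W$ and a continuous adapted process $X\ge0$, on a filtered space satisfying the usual conditions, such that
$$X_t^2=x_0^2+\delta t+2\int_0^tX_s\,dW_s+2\int_0^tX_s\Gamma(s,X)\,ds. \tag{E}$$
It is *strong* if $X$ is adapted to the augmented filtration of $W$. By [ORT, Proposition 4.9], solutions and strong solutions correspond to the martingale problem and the strong martingale problem on $\mathbb R_+$ of that paper. We call (E) *strongly well posed* if strong existence and pathwise uniqueness hold for every $x_0\ge0$.

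### Previous results

In [ORT], existence and uniqueness in law are proved for bounded $\Gamma$. Strong well-posedness is proved there (Theorem 4.16 and Corollary 4.17) for continuous $\Gamma$ of square-root growth satisfying
$$|\eta_t\Gamma(t,\eta)-\eta'_t\Gamma(t,\eta')|\le K\big(|\eta_t^2-\eta_t'^2|+\|\eta^2-\eta'^2\|_{1,t}\big). \tag{1.1}$$
The Yamada–Watanabe argument combined with the stochastic Gronwall lemma, as in Huang and Wang [HW], allows $K\|\eta^2-\eta'^2\|_{\infty,t}$ on the right of (1.1). These are Lipschitz conditions on the equation for $X^2$. Both exclude even $\Gamma\equiv1$ and $\Gamma(t,\eta)=\int_0^t\eta_s\,ds$.

Without memory, one-dimensional methods apply; see [AP], [RY, §IX.3] and [MOT]. The usual argument shows that the maximum of two solutions is a solution, which fails when the drift has memory. For uniformly elliptic equations, a Markovian drift with subcritical singularities may be combined with a drift that is Lipschitz in the supremum norm [B]. The Bessel singularity is critical and is not covered. Recent examples of pathwise non-uniqueness [HR, LZ, H] concern different equations: rough or critical Markovian drifts in dimension at least two, and Volterra equations with singular kernels.

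To my knowledge, the case of (E) with $0<\delta<1$ and a Lipschitz functional $\Gamma$ had not been settled.

### Results

Let $\alpha\in[0,1]$ and $p\in[1,\infty]$. A drift $G$ satisfies $(L_{\alpha,p})$ if for every $R$ there is $K_R$ such that, for all $t$ and all $\eta,\eta'\in C_+$ bounded by $R$,
$$|\eta_tG(t,\eta)-\eta'_tG(t,\eta')|\le K_R\Big(|\eta_t-\eta'_t|+(\eta_t+\eta'_t)^{1-\alpha}\|\eta-\eta'\|_{p,t}\Big),$$
with $0^0=1$. It satisfies $(S)$ if the same holds with the second summand replaced by $\|\eta^2-\eta'^2\|_{\infty,t}$.

A drift of linear growth satisfies $(L_{0,p})$ if it obeys the ordinary Lipschitz condition
$$|G(t,\eta)-G(t,\eta')|\le K\big(|\eta_t-\eta'_t|+\|\eta-\eta'\|_{p,t}\big). \tag{1.2}$$
For $\alpha>0$, the sensitivity to the past may blow up like $\eta_t^{-\alpha}$. Condition (1.1) implies both $(L_{1,1})$ and $(S)$. Put
$$p_c(\delta,\alpha)=2+\frac{2}{1-\delta}-\frac{2}{2-\alpha}\in[2,\infty].$$
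In particular $p_c(\delta,0)=\frac{3-\delta}{1-\delta}$ and $p_c(\delta,1)=\frac2{1-\delta}$.

**Theorem 1.** *Let $\delta\in[0,1]$. Let $\Gamma(t,\eta)=b(t,\eta_t)+G(t,\eta)$ have linear growth, with $b$ Borel and locally bounded. Assume one of the following.*

1. *$G$ satisfies $(L_{\alpha,p})$ for some $\alpha\in[0,1]$ and some finite $p\le p_c(\delta,\alpha)$.*
2. *$G$ satisfies $(S)$.*

*Then (E) is strongly well posed.*

**Theorem 2.** *Let $\delta\in(0,1)$, $\alpha\in[0,1]$ and $p_c(\delta,\alpha)<p\le\infty$. There is a continuous drift $\Gamma$ with values in $[0,1]$, satisfying $(L_{\alpha,p})$, such that for $x_0=0$ equation (E) has a solution that is unique in law, pathwise uniqueness fails, and no strong solution exists. If $\alpha=0$, this drift satisfies (1.2) with $K=1$.*

**Corollary 3.** *(a) Let $0<\delta<1$. Equation (E) is strongly well posed for all bounded drifts satisfying (1.2) if and only if $p\le\frac{3-\delta}{1-\delta}$.*

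*(b) Let $0\le\delta\le1$. Equation (E) is strongly well posed for all bounded drifts that are Lipschitz in the supremum norm if and only if $\delta\in\{0,1\}$.*

Theorem 1 strictly contains the results for (1.1) and its supremum-norm variant. The dimensions in Corollary 3(b) are exactly those in $[0,1]$ for which the Bessel process is a semimartingale.

The proof of Theorem 1 uses Zvonkin's transformation [Z], maximal functions and a logarithmic functional in the spirit of Crippa and De Lellis [CD], and Yudovich's device of a varying exponent [Y]. Its new ingredient is the Lyapunov function of Lemma 5. The drift in Theorem 2 has the time structure of Tsirelson's example [T] and, like those in [HR], is chosen at random. It uses randomly shifted grids, a standard tool in metric embedding theory. Its new ingredient is that rare Bessel excursions amplify a drift difference $\varepsilon$ into an $L^p$ distance much larger than $\varepsilon$.

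Throughout,
$$\nu=1-\frac\delta2,\qquad \kappa=\frac{1-\delta}2,\qquad a_c=\frac{1-\delta}{2-\alpha}.$$
For $\delta<1$ we have
$$p_c=\frac{2\nu-a_c}{\kappa},\qquad 2-\alpha=\frac{2\kappa}{a_c}. \tag{1.3}$$
Standard facts on Bessel processes can be found in [RY, Chapter XI].

## 2. Weak solutions

Let $\tau_R(\eta)=\inf\{t:\eta_t\ge R\}\wedge T$ for $R>x_0$. The following is a routine application of Girsanov's theorem.

**Proposition 4.** *If $\Gamma$ has linear growth, then (E) has a solution and the joint law of $(X,W)$ is unique. Moreover, there is $r_0=r_0(\delta)<\infty$ such that, for Borel $f\ge0$,*
$$\mathbb E\int_0^{\tau_R(X)}f(t,X_t)1_{\{X_t>0\}}\,dt\le C_R\|f\|_{L^{r_0}([0,T]\times[0,R])}. \tag{2.1}$$

*Proof.* Given a Brownian motion $B$, let $\rho=\Psi(B)$ be the pathwise unique solution for $\Gamma=0$. Let $\mathcal E$ be the stochastic exponential of $\int\Gamma(s,\rho)\,dB_s$, and write $\tau_R=\tau_R(\rho)$.

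Under $Q_R=\mathcal E_{\tau_R}\cdot\mathbb P$, the process $\rho$ solves (E) up to $\tau_R$. The Burkholder–Davis–Gundy (BDG) and Gronwall inequalities bound $\mathbb E^{Q_R}\sup_{t\le\tau_R}\rho_t^4$ uniformly in $R$. Hence $\mathbb E\,\mathcal E_T\ge Q_R(\tau_R=T)\to1$, and Girsanov's theorem gives a solution under $\mathcal E_T\cdot\mathbb P$.

Conversely, let $(X,W)$ be a solution and write $\tau_R=\tau_R(X)$. The process $B=W+\int_0^{\cdot\wedge\tau_R}\Gamma(s,X)\,ds$ is a Brownian motion under the Girsanov measure $Q$. By local pathwise uniqueness for $\Gamma=0$, we have $X=\Psi(B)$ on $[0,\tau_R]$, and $d\mathbb P/dQ=\mathcal E_{\tau_R}$ is a functional of $B$. This determines the law of $(X,W)$ on $\{\tau_R=T\}$. Let $R\to\infty$.

Since $\mathcal E_{\tau_R}\in L^2(Q)$, the bound (2.1) follows from the Cauchy–Schwarz and Hölder inequalities once the Bessel transition density belongs to $L^s([0,T]\times(0,R])$ for some $s>1$. For $y>0$ the density at time one is
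$$P_1(x,y)=y^{\delta-1}(xy)^\nu I_{-\nu}(xy)\,e^{-(x^2+y^2)/2}.$$
The bounds $z^\nu I_{-\nu}(z)\le C(1+z)^\kappa e^z$ and $1+xy\le(1+y)^2(1+|x-y|)$ give, by scaling,
$$P_t(x,y)\le Ct^{-1/2}(1+\sqrt t/y)^{1-\delta}.$$
This suffices if $\delta>0$. If $\delta=0$, the bound $zI_1(z)\le C\min(z,\sqrt z)e^z$ gives $P_t(x,y)\le Ct^{-1/2}$. ∎

## 3. Proof of Theorem 1

By Proposition 4 and the Yamada–Watanabe theorem [RY, Theorem IX.1.7], applied to the equation for $X^2$, it suffices to prove pathwise uniqueness.

Let $X,X'$ be two solutions with the same $W$ and $x_0$. Fix $R>x_0$ and put $\tau_R=\tau_R(X)\wedge\tau_R(X')$. We work on $[0,\tau_R]$, where $b$ and $G$ are bounded. The notation $O(F)$ denotes a process bounded in absolute value by $CF$, $dt\otimes d\mathbb P$-almost everywhere. Constants are deterministic and do not depend on the parameter $\varepsilon\in(0,1/e)$ introduced below.

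### 3.1. Removing the measurable drift

Let $\hat b(t,\cdot)$ be the odd function equal to $b(t,\cdot)$ on $(0,R]$ and to $0$ on $(R,\infty)$. Define
$$\mathcal Rf(t,\cdot)=\int_t^Te^{-\Lambda(s-t)}e^{(s-t)\partial_x^2/2}f(s,\cdot)\,ds .$$
Then $\|\partial_x\mathcal Rf\|_\infty\le C\Lambda^{-1/2}\|f\|_\infty$. For large $\Lambda$, the map $f\mapsto\hat b\,(1+\partial_x\mathcal Rf)$ is therefore a contraction on the bounded Borel functions that are odd in $x$. Let $f$ be its fixed point and $u=\mathcal Rf$. We take $\Lambda$ so large that $|\partial_xu|\le\frac12$.

The function $f$ is bounded and has compact support. By the $L^r$ theory of the heat equation [K], $\partial_x^2u\in L^r([0,T]\times\mathbb R)$ for all $r\in(1,\infty)$. Put
$$\phi=x+u,\qquad \sigma=\partial_x\phi\in[\tfrac12,\tfrac32],\qquad \bar\sigma=\phi/x,\qquad Y_t=\phi(t,X_t),$$
with $\bar\sigma(t,0)=\sigma(t,0)$. Since $\phi$ is odd, $\bar\sigma(t,x)$ is the average of $\sigma(t,\cdot)$ over $[0,x]$. We claim that
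$$dY^2=2Y\sigma\,dW+\big[\sigma^2-(1-\delta)\sigma\bar\sigma+2\Lambda\phi u+2\sigma\bar\sigma\,X_tG(t,X)\big]dt, \tag{3.1}$$
where the functions are evaluated at $(t,X_t)$.

To see this, approximate $f$ in $L^r$, with $r>\max(3,r_0)$, by smooth, odd, compactly supported functions $f_n$. Define $u_n,\phi_n,\sigma_n,\bar\sigma_n$ accordingly. Since $r>3$, they converge uniformly. Being smooth and even, $\phi_n^2$ is a smooth function of $(t,x^2)$. Itô's formula applied to (E) gives
$$d\phi_n^2(t,X_t)=2\phi_n\sigma_n(dW+\Gamma\,dt)+\big[2\phi_n(\Lambda u_n-f_n)+\sigma_n^2-(1-\delta)\sigma_n\bar\sigma_n\big]dt .$$
We pass to the limit using (2.1) and $\phi_n(t,0)=0$. Since $f=b\sigma$ on $(0,R]$, we obtain (3.1).

### 3.2. The two-point motion

Let $Y'_t=\phi(t,X'_t)$, and set
$$y=Y+Y',\qquad D=|Y-Y'|,\qquad Z=|Y^2-Y'^2|=yD,\qquad \Sigma=Y^2+Y'^2+\varepsilon^2 .$$
Note that $y^2\le2\Sigma$, $X+X'\le2y$ and $|X-X'|\le2D$.

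Let $\mathcal M(t,\cdot)$ be the uncentred Hardy–Littlewood maximal function of $\partial_x^2u(t,\cdot)$. For almost every $t$ and all $0\le x'<x$,
$$|\sigma(x)-\sigma(x')|\le(x-x')\mathcal M(x),\qquad |\bar\sigma(x)-\bar\sigma(x')|\le(x-x')\mathcal M(x). \tag{3.2}$$
The first bound is immediate. For the second, write
$$\bar\sigma(x)-\bar\sigma(x')=\frac1x\int_{x'}^x\big(\sigma(z)-\bar\sigma(x')\big)\,dz,$$
and note that the oscillation of $\sigma$ on $[0,x]$ is at most $x\mathcal M(x)$.

Put
$$\sigma_t=\sigma(t,X_t\vee X'_t),\qquad M_t=1+\mathcal M(t,X_t\vee X'_t)1_{\{X_t\vee X'_t>0\}} .$$
By (2.1) and the maximal inequality,
$$\mathbb E\int_0^{\tau_R}M_t^2\,dt<\infty. \tag{3.3}$$

Let $\Theta_t=y_t^{1-\alpha}\|D\|_{p,t}$ in case 1 of the theorem, and $\Theta_t=\|Z\|_{\infty,t}$ in case 2. Subtracting and adding the two copies of (3.1), and using (3.2) and the hypothesis on $G$, we get
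$$dZ=\big(2\sigma_tD+O(MZ)\big)dW+O(MD+\Theta)\,dt, \tag{3.4}$$
$$d\Sigma=\big(2\sigma_ty+O(My^2)\big)dW+\big(2\delta\sigma_t^2+O(My)\big)dt. \tag{3.5}$$
In (3.4) we used Tanaka's formula. The local time of $Y^2-Y'^2$ at zero vanishes by [RY, Lemma IX.3.3], because
$$\int1_{\{Z>0\}}Z^{-1}\,d\langle Y^2-Y'^2\rangle\le C\int M^2\,dt<\infty.$$

**Proof in case 2.** Let $A_t=\varepsilon\vee\|Z\|_{\infty,t}$, and put $U=2\log(A+Z)-\log A$. Then $U\ge\log A$ and $U_0=\log\varepsilon$. The measure $dA$ is carried by $\{Z=A\}$, where $\partial_AU=0$. With $j=D/(A+Z)$, equation (3.4) shows that the drift of $U$ is
$$O(Mj+1)-\big(2\sigma_tj+O(M)\big)^2\le CM^2.$$
Hence $\mathbb E\log(A_{\tau_R}/\varepsilon)\le C$. Letting $\varepsilon\to0$ gives $Z=0$ on $[0,\tau_R]$. Since $R$ is arbitrary, $X=X'$.

### 3.3. A Lyapunov function

From now on we are in case 1. The condition $(L_{\alpha,p})$ becomes weaker as $p$ increases. We may therefore assume that $p=p_c$ if $\delta<1$, and that $p\ge2$ if $\delta=1$.

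Suppose that $a$ and $q$, which may depend on $\varepsilon$, satisfy
$$a_0\le a\le q\le1,\qquad a^2-2\nu a+2\kappa q\le0,\qquad 0\le p-\frac{2q}a\le\frac1{\log(1/\varepsilon)}, \tag{3.6}$$
where $a_0>0$ is fixed. Set
$$\beta=\frac{q-a}2,\qquad m=\frac{3-\alpha}2,\qquad n=mq-\beta=\frac{(2-\alpha)q+a}2\ \ge a,$$
and
$$A_t=\Big(\varepsilon^p+\int_0^tD_s^p\,ds\Big)^{1/p},\qquad H=\frac ZA+\Sigma^m,\qquad V=H^q\Sigma^{-\beta}.$$

**Lemma 5.** *There are constants $K_0,C$, independent of $\varepsilon$, such that the process $U=q\log A+4\log(1+K_0V)$ is, on $[0,\tau_R]$, the sum of a martingale and an absolutely continuous process with derivative at most $C(M^2+\Sigma^{n-1})$.*

*Proof.* Put
$$\lambda=\frac Z{AH}\in[0,1),\qquad j=\frac D{AH},\qquad k=\frac y\Sigma,\qquad J=j+m(1-\lambda)k .$$
Then $jy=\lambda$ and $\Sigma^m/H=1-\lambda$. Since $y^2\le2\Sigma$,
$$J^2\ge\frac{\lambda^2}{2\Sigma},\qquad Jk\ge\frac\lambda\Sigma,\qquad k^2\le\frac2\Sigma,\qquad \lambda k\le2j. \tag{3.7}$$

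*Step 1: the dynamics of $V$.* We have $\Theta\le CA\Sigma^{m-1}$, so $\Theta/(AH)\le C(1-\lambda)/\Sigma$. Thus (3.4) and (3.5) give
$$\frac{d\Sigma}\Sigma=\big(2\sigma_tk+O(M)\big)dW+\Big(\frac{2\delta\sigma_t^2}\Sigma+O(Mk)\Big)dt,$$
$$\frac{dH}H=\big(2\sigma_tJ+O(M)\big)dW+O\Big(Mj+\frac{1-\lambda}\Sigma+M^2\Big)dt-\lambda\frac{dA}A .$$
By Itô's formula, $dV/V=\psi\,dW+\zeta\,dt-q\lambda\,dA/A$, where
$$\psi=2\sigma_t(qJ-\beta k)+O(M)$$
and
$$\zeta=\sigma_t^2\Big[-2q(1-q)J^2-4q\beta Jk+2\beta(\beta+1)k^2-\frac{2\delta\beta}\Sigma\Big]+O\Big(\frac{1-\lambda}\Sigma+M(j+k)+M^2\Big).$$

By (3.7), the bracket is at most
$$\Sigma^{-1}\big[-q(1-q)\lambda^2-4q\beta\lambda+4\beta(\beta+1)-2\delta\beta\big].$$
At $\lambda=1$ this last bracket equals $a^2-2\nu a+2\kappa q$, which is nonpositive. It is therefore at most $C(1-\lambda)$ for all $\lambda\in[0,1]$.

Again by (3.7),
$$qJ-\beta k=(qj-\beta\lambda k)+n(1-\lambda)k\ge a\big(j+(1-\lambda)k\big)\ge\frac a3(j+k).$$
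We conclude that
$$j+k\le C(|\psi|+M),\qquad \zeta\le C\Big(\frac{1-\lambda}\Sigma+M|\psi|+M^2\Big). \tag{3.8}$$

*Step 2: the dynamics of $U$.* Let $K_0\ge1$ and $w=K_0V/(1+K_0V)$. Since $dA/A=p^{-1}(D/A)^p\,dt$,
$$dU=4w\psi\,dW+\Big[4w\zeta-2w^2\psi^2+\frac qp(1-4\lambda w)\Big(\frac DA\Big)^p\Big]dt. \tag{3.9}$$
For fixed $\varepsilon$ the processes $j$ and $k$ are bounded, so the stochastic integral is a martingale by (3.3).

As $q\le1$ and $H\ge\Sigma^m$, we have
$$V(1-\lambda)/\Sigma=H^{q-1}\Sigma^{m-\beta-1}\le\Sigma^{n-1}.$$
Together with $w\le\min(1,K_0V)$ and (3.8), this gives
$$4w\zeta\le CK_0\Sigma^{n-1}+w^2\psi^2+CM^2. \tag{3.10}$$

*Step 3: the memory term.* It remains to show that, for large $K_0$,
$$(1-4\lambda w)(D/A)^p\le w^2\psi^2+CM^2. \tag{3.11}$$
If $Y^2+Y'^2\le\varepsilon^2$, then $D\le\varepsilon\le A$ and (3.11) holds. Otherwise $\Sigma\le2y^2$, and there are three cases.

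- If $\lambda\le\frac12$, then $yD/A\le\Sigma^m\le Cy^{3-\alpha}$. So $D/A\le C$.
- If $\lambda>\frac12$ and $w\ge\frac12$, the left side of (3.11) is nonpositive.
- If $\lambda>\frac12$ and $w<\frac12$, then $V\le2w/K_0\le1$ and $1/y\le2j$. Also $V\ge2^{-\beta}y^a(D/A)^q$. Using $D/A\le C/\varepsilon$, the last condition in (3.6), $a\le1$ and (3.8), we get
$$\Big(\frac DA\Big)^p\le C\Big(\frac DA\Big)^{2q/a}\le\frac{CV^{2/a}}{y^2}\le CV^2j^2\le\frac C{K_0^2}\,w^2(\psi^2+M^2).$$

The last constant $C$ does not depend on $K_0$. So (3.11) holds for large $K_0$, and (3.9)–(3.11) prove the lemma. ∎

### 3.4. Choice of exponents and conclusion

For $\delta<1$ let $q_c=p_ca_c/2\ge a_c$. By (1.3),
$$a_c^2-2\nu a_c+2\kappa q_c=0,\qquad (2-\alpha)q_c+a_c=2\nu,\qquad 1-q_c=\Big(1-\frac1{2-\alpha}\Big)(1-a_c)\ge0 .$$
We choose the exponents as follows.

- If $0<\delta<1$, take $q=q_c$ and $a=a_c+2\vartheta$, where $\vartheta=a_c^2/(4\log(1/\varepsilon))$. Here $a_c<\min(q_c,\nu)$, and $a\mapsto a^2-2\nu a$ decreases on $[0,\nu]$. Also $0\le p-2q/a\le4\vartheta/a_c^2$. So (3.6) holds for small $\varepsilon$, and $n=\nu+\vartheta$.
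- If $\delta=0$, take $(a,q)=(a_c,q_c)$. Then (3.6) holds and $n=1$.
- If $\delta=1$, take $(a,q)=(2/p,1)$. Then (3.6) holds and $n\ge\nu+1/p$.

In each case $q$ does not depend on $\varepsilon$, and $n\ge\frac12$. Moreover, either $n\ge1$ or $0<(n-\nu)^{-1}\le C\log(1/\varepsilon)$.

Let $\tau=\inf\{s:X_s\ne X'_s\}\wedge\tau_R$. For $t\in(0,1]$ let $\tau'=(\tau+t)\wedge\tau_R$. We claim that, with $C$ independent of $t$,
$$\mathbb E\int_\tau^{\tau'}\Sigma_s^{n-1}\,ds\le Ct^{1/4}\log(1/\varepsilon). \tag{3.12}$$
This is clear if $n\ge1$. If $\frac12\le n<1$, Itô's formula shows that the drift of $(X^2+\varepsilon^2)^n$ is at least
$$2n(n-\nu)(X^2+\varepsilon^2)^{n-1}-C.$$
The expected increment of $(X^2+\varepsilon^2)^n$ over $[\tau,\tau']$ is at most $(\mathbb E|X_{\tau'}^2-X_\tau^2|)^n\le Ct^{1/4}$. Since $\Sigma\ge(X^2+\varepsilon^2)/4$, the claim follows.

At time $\tau$ we have $A=\varepsilon$, $Z=0$ and $V=\Sigma^n\le C$. Also $U\ge q\log A$ at all times. Lemma 5, (3.3) and (3.12) give
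$$q\,\mathbb E\log(A_{\tau'}/\varepsilon)\le C+Ct^{1/4}\log(1/\varepsilon).$$
On $\{\tau<\tau_R\}$ we have $\|D\|_{p,\tau'}>0$, so $\log(A_{\tau'}/\varepsilon)/\log(1/\varepsilon)\to1$ as $\varepsilon\to0$. By Fatou's lemma,
$$q\,\mathbb P(\tau<\tau_R)\le Ct^{1/4}.$$
Letting $t\to0$ and then $R\to\infty$ gives $X=X'$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

The auxiliary notation of Section 3 is no longer in use. The drift that we construct vanishes for $t\ge1$, so it suffices to treat finite $p>p_c$.

Write $a=a_c$ and $\mu=\nu-a>0$. For $\gamma\in[0,\frac13)$ define $\theta$ and $c$ by
$$\theta=\frac{4\nu(1-3\gamma)}{a^2},\qquad 4c=\Big(\kappa-\frac{2\mu}p\Big)\theta-\Big(2-\alpha+\frac2p\Big). \tag{4.1}$$
At $\gamma=0$ and $p=p_c$, both terms of this difference equal $4\kappa\nu/(a(2\nu-a))$, by (1.3). The difference is strictly increasing in $p$. Since $p>p_c$, we can fix $\gamma>0$ such that $c>0$. This is the only use of the hypothesis $p>p_c$.

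Fix $N_0>2+2\mu\theta$ and $N=20(3N_0+1)+3c+3$. For $h\in(0,1)$ let
$$g_h(x)=x(x^2+h^2)^{-(1+\alpha)/2},\qquad x\ge0 .$$
Then
$$0\le g_h(x)\le\min(x^{-\alpha},h^{-\alpha}),\qquad |g_h'|\le h^{-2},\qquad x|g_h'(x)|\le g_h(x), \tag{4.2}$$
and $xg_h(x)$ is a Lipschitz function of $x^2$.

### 4.1. Amplifying excursions

An *$h$-amplifier* of a path $\eta$ is a triple of times $\tau_0\le\tau_1<\tau_2$ with the following properties, where $J=[\tau_1,\tau_2]$:

- $|J|\ge h^{N_0}$, and $\eta\ge h^{N_0}$ on $[\tau_0,\tau_2]$;
- for every $t\in J$,
$$|J|^{1/p}\int_{\tau_0}^tg_h(\eta_s)\exp\Big(\kappa\int_s^t\frac{dv}{\eta_v^2}\Big)ds\ge h^{-3c}. \tag{4.3}$$

**Lemma 6.** *A Bessel process $\rho$ of dimension $\delta$ started at $h$ has an $h$-amplifier before hitting zero with probability at least $h^{2\nu(1-3\gamma)+o(1)}$, as $h\to0$.*

*Proof.* By Lamperti's representation, up to the first zero of $\rho$,
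$$\rho_{A(v)}=he^{B_v-\nu v},\qquad A(v)=\int_0^vh^2e^{2B_s-2\nu s}\,ds,\qquad \int_0^{A(v)}\frac{ds}{\rho_s^2}=v,$$
where $B$ is a Brownian motion. Let $u=\theta\log(1/h)$. Consider the event that $|B_v-av|\le2\sqrt u$ for all $v\le u$. By the Cameron–Martin formula and Kolmogorov's inequality, its probability is at least
$$\tfrac34\,e^{-a^2u/2-2a\sqrt u}=h^{2\nu(1-3\gamma)+o(1)}.$$

On this event, $\rho_{A(v)}=h^{1+o(1)}e^{-\mu v}$ uniformly in $v\le u$. Take $(\tau_0,\tau_1,\tau_2)=(0,A(u-1),A(u))$. Then $|J|=h^{2+2\mu\theta+o(1)}$, and $\rho\ge h^{1+\mu\theta+o(1)}$ on $[0,\tau_2]$.

In (4.3), restrict the integral to $s\le A(1)$. There the exponential is at least $e^{\kappa(u-2)}$, and $\int_0^{A(1)}g_h(\rho_s)\,ds=h^{2-\alpha+o(1)}$. So the left side of (4.3) is at least
$$h^{(2+2\mu\theta)/p+2-\alpha-\kappa\theta+o(1)}=h^{-4c+o(1)}.$$
This exceeds $h^{-3c}$ for small $h$. ∎

### 4.2. Scales and good paths

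Let $h_0>0$ be small. From now on, the positive constants $C$ and $c'$ may change from line to line, but do not depend on $h_0$ or $k$. Set
$$h_{k+1}=h_k^{N/(N-c)},\qquad t_k=h_k^{2\gamma},\qquad s_k=\sqrt{t_kt_{k+1}},\qquad \varepsilon_k=h_k^N,\qquad L_k=\varepsilon_kh_k^{-2c}.$$
Thus $\varepsilon_{k-1}=L_kh_k^c$, and $t_{k+1}/t_k$ is a fixed positive power of $h_k$. We assume $t_0\le T\wedge1$ and $s_k\le t_k/8$. Let $\chi_k:[0,T]\to[0,1]$ be continuous, equal to $1$ on $[s_k,t_k/2]$, and zero outside $(t_{k+1},t_k)$.

When $k\ge1$ is fixed, we write
$$h=h_k,\qquad g=g_h,\qquad L=L_k,\qquad r=h^{3N_0+1},\qquad m=\lceil r^{-9}\rceil,\qquad w=t_k/m.$$
We divide $[0,t_k]$ into intervals $I_1,\dots,I_m$ of length $w$. Let $\mathcal G_k$ be the closed set of nonnegative continuous paths on $[0,t_k]$ that

- **(G1)** have a zero in $[t_{k+1},s_k]$;
- **(G2)** have an $h$-amplifier contained in $[s_k,t_k/2]$;
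- **(G3)** have oscillation at most $r$ on each $I_i$.

**Lemma 7.** *Let $X$ solve (E) with $x_0=0$ and with $\Gamma$ replaced by any progressively measurable process bounded by $1$. Then $\mathbb P(X|_{[0,t_k]}\notin\mathcal G_k)\le Ch_k^{c'}$.*

*Proof.* By Girsanov's theorem and the Cauchy–Schwarz inequality, we may assume that $X$ is a Bessel process.

Starting from $x$, the hitting time of $0$ has the law of $x^2/(2\xi)$, where $\xi$ is a Gamma$(\nu)$ variable. So it exceeds $t$ with probability at most $C(x^2/t)^\nu$. Since $\mathbb EX_s^2=\delta s$, the probability that $X$ has no zero in $[s,t]$ is at most $C(s/(t-s))^\nu$. This handles (G1). It also shows that $X$ has a zero in $[s_k,t_k/4]$, except with probability $Ch^{c'}$.

From the first zero after $s_k$, cut the path into cycles that run from $0$ to $h$ and back to $0$. The cycles are independent and identically distributed. The upward part has mean duration $h^2/\delta$. Hence the duration $\Delta$ of a cycle satisfies $\mathbb P(\Delta>t)\le C(h^2/t)^\nu$. As $\nu<1$, it follows that $\mathbb E\min(1,\Delta/t)\le C(h^2/t)^\nu$.

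Let $n_h=\lceil h^{-2\nu(1-2\gamma)}\rceil$. The first $n_h$ cycles last longer than $t_k/4$ in total with probability at most
$$Cn_h(h^2/t_k)^\nu\le Ch^{2\nu\gamma}.$$
By Lemma 6, the probability that none of them contains an amplifier is at most $\exp(-h^{-2\nu\gamma+o(1)})$. This handles (G2).

Finally, $|X_t-X_s|^2\le|X_t^2-X_s^2|$. By BDG, the oscillation of $X^2$ on $I_i$ has fourth moment at most $Cw^2$. So (G3) fails with probability at most $Cmw^2r^{-8}\le Cr$. ∎

For an interval $J$ put $\ell_J(\eta)=|J|^{1/p-1}\int_J\eta_s\,ds$. By Hölder's inequality, $\ell_J$ is $1$-Lipschitz in $L^p$.

**Lemma 8.** *Let $\eta\in\mathcal G_k$ have an amplifier $(\tau_0,\tau_1,\tau_2)$ as in (G2), and let $J=[\tau_1,\tau_2]$. Let $\xi,\xi'\in[0,h^3]$ be $\mathcal F_{t_{k+1}}$-measurable. Suppose that on $[t_{k+1},t_k]$ the processes $X,X'$ solve (E) with the same $W$ and with drifts $\xi\chi_k(t)g(X_t)$ and $\xi'\chi_k(t)g(X'_t)$. Then*
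$$\ell_J(X)-\ell_J(X')\ge2L$$
*almost surely on the event where $\xi-\xi'\ge\varepsilon_k$, $X'$ satisfies (G1), and $\|X-\eta\|_{\infty,t_k}\le4r$.*

*Proof.* At the first zero of $X'$ in $[t_{k+1},s_k]$ we have $X\ge X'$. The equations for $X^2$ and $X'^2$ have ordered Lipschitz drifts and the same $\frac12$-Hölder diffusion coefficient. By the comparison theorem [KS, Proposition 5.2.18], applied from that stopping time, $D=X-X'\ge0$ on $[s_k,t_k]$.

Since $h$ is small and $\eta\ge h^{N_0}$ on $[\tau_0,\tau_2]$, on that interval we have
$$\eta/2\le X\le2\eta,\qquad |X^{-2}-\eta^{-2}|\le64\,rh^{-3N_0}\le1,\qquad g(X)\ge g(\eta)/2 . \tag{4.4}$$
The last bound uses $x|g'|\le g$.

On the parts of $[\tau_0,\tau_2]$ where $X'>0$, Itô's formula shows that $D$ is continuously differentiable, with
$$\dot D=\frac{\kappa D}{XX'}+(\xi-\xi')g(X)+\xi'\big(g(X)-g(X')\big)\ge\Big(\frac\kappa{X^2}-1\Big)D+\varepsilon_kg(X).$$

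Let $t\in J$. If $X'$ has no zero in $[\tau_0,t]$, we integrate this inequality and use (4.3) and (4.4) to get
$$D_t\ge\frac{\varepsilon_kh^{-3c}}{2e^2|J|^{1/p}}.$$
Otherwise, let $s$ be the last zero of $X'$ in $[\tau_0,t]$. Then $D_t\ge D_s/e=X_s/e\ge h^{N_0}/(2e)$.

Since $|J|^{1/p}\ge h^{N_0}$ and $N-3c\ge2N_0$, we conclude that
$$\ell_J(D)\ge\frac{\min(h^{2N_0},\varepsilon_kh^{-3c})}{2e^2}=\frac{Lh^{-c}}{2e^2}\ge2L. \qquad∎$$

### 4.3. A Lipschitz functional that detects the amplification

The interval $J$ depends on the path, and we must select it without losing the Lipschitz property.

Let $\pi_i(\eta)$ be the average of $\eta$ over $I_i$. Since $w\le1$, the map $w\pi_i$ is $1$-Lipschitz in $L^p$. For $z\in\mathbb Z^m$ put
$$Q_z=\{\eta:\ rz_i\le\pi_i(\eta)\le r(z_i+2)\text{ for all }i\}.$$
If $Q_z\cap\mathcal G_k\ne\emptyset$, choose a path $\eta^z$ in this set and an amplifier of $\eta^z$ as in (G2), and let $\ell_z$ be the corresponding functional $\ell_J$. Otherwise let $\ell_z=0$. By (G3),
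$$\|\eta-\eta^z\|_{\infty,t_k}\le4r\qquad\text{for all }\eta\in Q_z\cap\mathcal G_k. \tag{4.5}$$
Call two paths $\eta,\eta'$ *$k$-separated* if $|\ell_z(\eta)-\ell_z(\eta')|\ge2L$ for every $z$ such that $Q_z$ contains both.

**Lemma 9.** *There is a random function $F_k:C([0,t_k])\to[0,L_k]$, every realization of which is $1$-Lipschitz for $\|\cdot\|_{p,t_k}$, such that every fixed $k$-separated pair $\eta,\eta'$ satisfies*
$$\mathbb P\big(|F_k(\eta)-F_k(\eta')|<\varepsilon_{k-1}\big)\le16h_k+4h_k^c .$$

*Proof.* Let $U_1,\dots,U_m$ be uniform on $[0,r]$. For each $z$, let $f_z:\mathbb R\to[0,L]$ be the piecewise linear interpolation of values at the points of $L\mathbb Z$ that are uniform on $[0,L]$. All these uniform variables are independent. Each $f_z$ is $1$-Lipschitz. Define
$$z_i(\eta)=\Big\lfloor\frac{\pi_i(\eta)-U_i}r\Big\rfloor,\qquad d(\eta)=w\min_i\operatorname{dist}\big(\pi_i(\eta)-U_i,\,r\mathbb Z\big),$$
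$$F_k(\eta)=\min\big\{d(\eta),\ f_{z(\eta)}\big(\ell_{z(\eta)}(\eta)\big)\big\}.$$
Note that $\eta\in Q_{z(\eta)}$.

On each set where $z(\cdot)$ is constant, $F_k$ is a minimum of two $1$-Lipschitz functions. If $z(\eta)\ne z(\eta')$, then for some $i$ a point of $r\mathbb Z$ lies between $\pi_i(\eta)-U_i$ and $\pi_i(\eta')-U_i$. In that case
$$|F_k(\eta)-F_k(\eta')|\le d(\eta)+d(\eta')\le\|\eta-\eta'\|_{p,t_k}.$$
So $F_k$ is $1$-Lipschitz.

For each fixed path, since $t_k\ge r$,
$$\mathbb P(d(\eta)<L)\le\frac{2mL}{wr}\le8Lr^{-20}\le8h.$$
Now take a $k$-separated pair and condition on values of the $U_i$ for which $d(\eta),d(\eta')\ge L$. Then $F_k(\eta)$ and $F_k(\eta')$ are either values of two different functions $f_z$, or values of one $f_z$ at points at least $2L$ apart. In both cases they are independent. Each has a density bounded by $2/L$. So they differ by less than $\varepsilon_{k-1}=Lh^c$ with probability at most $4h^c$. ∎

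### 4.4. The drift

Take the functions $F_k$, $k\ge1$, independent of each other and of $W$, and include them in $\mathcal F_0$. Define
$$\Gamma(t,\eta)=\sum_{k\ge1}\chi_k(t)\,g_{h_k}(\eta_t)\,F_{k+1}\big(\eta|_{[0,t_{k+1}]}\big). \tag{4.6}$$
At each time at most one term is nonzero, and $\Gamma$ is non-anticipative. Since $F_{k+1}\le h_k^3$, we have $0\le\Gamma\le h_k^2$ on $[t_{k+1},t_k]$. In particular $\Gamma$ is continuous, including at $t=0$. By (4.2), every realization satisfies
$$|\eta_t\Gamma(t,\eta)-\eta'_t\Gamma(t,\eta')|\le|\eta_t-\eta'_t|+(\eta'_t)^{1-\alpha}\|\eta-\eta'\|_{p,t}.$$
If $\alpha=0$, it also satisfies (1.2) with $K=1$.

*Approximate solutions.* For $n\ge1$ let $\Gamma'_n$ be the sum of the terms with $k<n$ in (4.6), and let
$$\Gamma_n(t,\eta)=\Gamma'_n(t,\eta)+\varepsilon_n\chi_n(t)g_{h_n}(\eta_t).$$
Both converge uniformly to $\Gamma$. Let $X^n$ and $X'^n$ solve (E) from $0$, with drifts $\Gamma_n$ and $\Gamma'_n$ and the same $W$. They are obtained by applying the classical Yamada–Watanabe theorem successively on finitely many intervals. On each interval the equation for the square has a Lipschitz drift whose parameter is known at the left endpoint.

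Let $E_n$ be the whole space, and for $0\le k<n$ let
$$E_k=\big\{|F_{k+1}(X^n)-F_{k+1}(X'^n)|\ge\varepsilon_k\big\}.$$
Fix $1\le k\le n$. On $[t_{k+1},t_k]$ the two processes have drifts of the form considered in Lemma 8, and $E_k$ is the event $|\xi-\xi'|\ge\varepsilon_k$.

Suppose that $E_k$ occurs and that both paths lie in $\mathcal G_k$. Apply Lemma 8 to each of the countably many paths $\eta^z$, exchanging the two processes if $\xi<\xi'$. By (4.5), the two paths are almost surely $k$-separated.

The event $E_k$ and the restrictions of $X^n,X'^n$ to $[0,t_k]$ are determined by $W$ and $(F_j)_{j>k}$. They are therefore independent of $F_k$. Lemmas 7 and 9 give
$$\mathbb P(E_k\setminus E_{k-1})\le Ch_k^{c'}.$$
Choose $h_0$ so small that $\sum_{k\ge1}Ch_k^{c'}\le\frac14$. Then $\mathbb P(E_0)\ge\frac34$. Since $F_1$ is $1$-Lipschitz,
$$\mathbb P\big(\|X^n-X'^n\|_{p,T}\ge\varepsilon_0\big)\ge\tfrac34\qquad\text{for every }n. \tag{4.7}$$

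*Fixing the drift.* Apply the reverse Fatou lemma to the conditional probabilities in (4.7) given $(F_k)_{k\ge1}$. We obtain a realization of $(F_k)_{k\ge1}$ for which the conditional probability is at least $\frac12$ for infinitely many $n$. Fix this realization and this subsequence. The drift $\Gamma$ is now deterministic.

*Passing to the limit.* The drifts are bounded by $1$. By BDG and Kolmogorov's criterion applied to the squares, the laws of $(X^n,X'^n,W)$ are tight and have uniformly bounded moments of every order. Let $(X,X',W)$ be a weak limit point, and put
$$\mathcal N_t=X_t^2-\delta t-2\int_0^tX_s\Gamma(s,X)\,ds.$$
Since $\Gamma$ is continuous and $\Gamma_n\to\Gamma$ uniformly, the martingale relations pass to the limit. Thus, in the filtration generated by $(X,X',W)$, both $W$ and $\mathcal N$ are martingales, and
$$\langle W\rangle_t=t,\qquad \langle\mathcal N,W\rangle_t=2\int_0^tX_s\,ds,\qquad \langle\mathcal N\rangle_t=4\int_0^tX_s^2\,ds .$$
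Hence $W$ is a Brownian motion and $\mathcal N=2\int X\,dW$. The same argument applies to $X'$.

So $X$ and $X'$ both solve (E) from $0$ with the same Brownian motion. The event in (4.7) is closed, so
$$\mathbb P\big(\|X-X'\|_{p,T}\ge\varepsilon_0\big)\ge\tfrac12.$$
Pathwise uniqueness therefore fails.

By Proposition 4, the joint law of a solution and its Brownian motion is unique. If some solution had the form $\Phi(W)$, then every solution would equal $\Phi(W)$ almost surely. This would force $X=X'$, a contradiction. So no strong solution exists. ∎

## 5. Proof of Corollary 3

Part (a), and the failure for $0<\delta<1$ in part (b), follow from Theorems 1 and 2 with $\alpha=0$.

Let $\Gamma$ be bounded and Lipschitz in the supremum norm. As in Proposition 4, every solution has the form $X=\Psi(B)$, where $B=W+\int\Gamma(s,X)\,ds$ is a Brownian motion under an equivalent measure.

If $\delta=1$, then $\Psi(B)$ is the Skorokhod reflection of $x_0+B$. This map is Lipschitz in the supremum norm, so Gronwall's lemma gives pathwise uniqueness.

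If $\delta=0$, every solution is absorbed at $0$. The equation for $X$ is locally Lipschitz away from $0$. So two solutions agree until they reach $0$, and hence at all times.

In both cases, strong existence follows from Proposition 4 and the Yamada–Watanabe theorem. ∎
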